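# Gröbner strata from normal forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lederer proved that, over any ring, the reduced Gröbner bases with a given finite standard set are parametrized by an affine, locally closed subscheme of the Hilbert scheme of points. We prove this in about a page of linear algebra, assuming neither the existence of the Hilbert scheme nor that of its affine charts. Separately, we give a short proof that Lederer's small set of equations defines the Gröbner stratum, and an example showing that it does not always define the border basis scheme.

## 1. The theorem and its history

Rings are commutative with 1. Fix a ring $k$, integers $n,d\ge1$, and a term order $\prec$ on the monomials in $x=(x_1,\dots,x_n)$. Thus $\prec$ is a well-order compatible with multiplication.

Let $B$ be a $k$-algebra. Write $B\Delta$ for the span of a set $\Delta$ of monomials. Write $B[x]_{\prec m}$ and $B[x]_{\preceq m}$ for the spans of the monomials $\prec m$ and $\preceq m$. The set $\Delta$ is *standard* if it is closed under taking divisors. Its *corners* are the monomials outside $\Delta$ whose proper divisors all lie in $\Delta$.

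For a $B$-submodule $I\subseteq B[x]$, the ideal of leading coefficients at a monomial $m$ is
$$L_m(I)=\{c\in B:\ cm\in I+B[x]_{\prec m}\}.$$
Call $I$ *$\Delta$-monic* if $L_m(I)=0$ for $m\in\Delta$ and $L_m(I)=B$ for $m\notin\Delta$.

For a standard set $\Delta$ of size $d$, define three sets of ideals of $B[x]$:
$$
\begin{aligned}
H(B)&=\{I:\ B[x]/I\text{ is locally free of rank }d\},\\
H_\Delta(B)&=\{I:\ B[x]=I\oplus B\Delta\},\\
G_\Delta(B)&=\{I:\ I\text{ is }\Delta\text{-monic}\}.
\end{aligned}
$$
A homomorphism $B\to C$ acts by $I\mapsto IC[x]$. In [L] these are $\mathcal H\mathrm{ilb}^d$, $\mathcal H\mathrm{ilb}^\Delta$ and $\mathcal H\mathrm{ilb}^{\prec\Delta}$. The elements of $G_\Delta(B)$ correspond to the reduced Gröbner bases with standard set $\Delta$; Remark 1 proves this.

**Theorem 1** (Lederer). *Let $\Delta$ range over the standard sets of size $d$.*

*(a) $G_\Delta$ and $H_\Delta$ are functors represented by affine $k$-schemes of finite presentation, and $G_\Delta$ is a closed subscheme of $H_\Delta$.*

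*(b) $H$ is represented by a scheme, and the $H_\Delta$ form an open cover of it. In particular, $G_\Delta$ is a locally closed subscheme of $H$.*

*(c) Every point of $H$, closed or not, lies in exactly one $G_\Delta$.*

This contains Theorems 1 and 2 of [L].

### Known proofs

- Huibregtse [Hu] and Gustavsen, Laksov and Skjelnes [GLS] gave elementary constructions of $H_\Delta$ and $H$, using syzygies and commuting matrices respectively.
- Over a field, Robbiano [R] identified the Gröbner basis scheme with a linear section of the border basis scheme. He uses weight gradings, division, and the freeness of the universal border basis family.
- Lederer [L] quotes the representability of $H_\Delta$. He then uses a lemma extending the corner polynomials to all monomials, a base change lemma, and a sheaf lemma (his Lemmas 2–4). He concludes with a representability criterion of Haiman and Sturmfels [HS]. Huang and Jiang [HJ, Appendix B] follow this argument for Quot schemes.
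- Lella and Roggero [LR] treat projective Hilbert schemes over noetherian rings, using marked bases over strongly stable ideals. See also Kambe [K].
- Evain and Lederer [EL] allow orders with negative weights. They start from the Hilbert scheme, prove a base change result, and cut out the stratum by successive conditions on leading coefficients.

### What is new

These proofs describe a Gröbner family by its generators or its initial ideal. They must then show that this description controls the whole ideal and behaves well in families.

We work only with the normal form map, on all monomials at once. Being monic then means that this map is triangular. That is a statement about *submodules*, and its proof never multiplies two polynomials. Being an ideal is a separate condition, and both conditions are visibly polynomial. As a result, the proof needs:

- no S-pair, commutation or marked basis criterion;
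- no extension from the corners to other monomials;
- no separate base change or sheaf lemma for $G_\Delta$;
- no quoted representability of $H$ or $H_\Delta$.

The ingredients are classical, and the contribution is this shorter route through them. Identity (2) below is de Boor's characterization of ideal projectors [dB]. It also appears in [L, §8], following [GLS]. The vanishing conditions (3) occur in [R] and [L]. The Lemma is Macaulay's basis theorem in echelon form, and the underlying picture of Schubert cells is familiar (see [E]).

Section 3 is not needed for Theorem 1. It gives explicit finite equations, and a counterexample and correction to [L, Theorem 3] that are new to my knowledge.

## 2. Proof of Theorem 1

Consider $B$-linear maps
$$N:B[x]\to B\Delta,\qquad N(m)=\sum_{\beta\in\Delta}a_{m,\beta}\,\beta,$$
and three conditions on them, where $m$ runs over all monomials:
$$N(\gamma)=\gamma\quad\text{for }\gamma\in\Delta,\tag{1}$$
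$$N(x_im)=N(x_iN(m))\quad\text{for all }i,\tag{2}$$
$$N(m)\in B[x]_{\preceq m}.\tag{3}$$
The maps satisfying (1) are the projections onto $B\Delta$. They correspond bijectively, by $N\mapsto\ker N$, to the submodules complementary to $B\Delta$. The kernel is spanned by the elements $m-N(m)$.

**Lemma.** *Let $\Delta$ be any set of monomials. A submodule $I\subseteq B[x]$ is $\Delta$-monic if and only if $I=\ker N$ for a map $N$ satisfying (1) and (3).*

*Proof.* Suppose $I$ is $\Delta$-monic. Then $I\cap B\Delta=0$, since no nonzero element of $I$ has its leading monomial in $\Delta$. Moreover, each monomial $m$ is congruent modulo $I$ to a combination of monomials $\beta\in\Delta$ with $\beta\preceq m$. This is trivial for $m\in\Delta$. Any other $m$ is congruent to a combination of smaller monomials, so induction along $\prec$ applies. Thus $B[x]=I\oplus B\Delta$, and the projection satisfies (3).

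Conversely, let $I=\ker N$ with (1) and (3). For $m\notin\Delta$, the element $m-N(m)\in I$ shows that $1\in L_m(I)$. Now let $m\in\Delta$ and $cm+g\in I$, with $g\in B[x]_{\prec m}$. Applying $N$ gives $cm=-N(g)\in B[x]_{\prec m}$, so $c=0$. ∎

**Representability.** Let $N$ satisfy (1). Its kernel is an ideal exactly when $N$ kills every $x_i(m-N(m))$, which is condition (2). So $H_\Delta(B)$ is the set of solutions of (1) and (2). By the Lemma, $G_\Delta(B)$ is the set of solutions of (1), (2) and (3). In coordinates, the three conditions read
$$a_{\gamma,\beta}=\delta_{\gamma,\beta},\qquad
a_{x_im,\beta}=\sum_{\gamma\in\Delta}a_{m,\gamma}\,a_{x_i\gamma,\beta},\qquad
a_{m,\beta}=0\ \text{ for }m\prec\beta .$$
Since the $m-N(m)$ span $I$, passing from $I$ to $IC[x]$ just maps the coordinates $a_{m,\beta}$ to $C$. Hence $H_\Delta$ is a functor represented by the polynomial ring $k[a_{m,\beta}]$ modulo the first two families of equations. Likewise $G_\Delta$ is represented by the further quotient by the third family, so it is closed in $H_\Delta$.

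**Finite presentation.** Both rings are obtained by base change from the case $k=\mathbb Z$. The $a_{1,\beta}$ are constants. By induction on $\deg m$, the second family therefore expresses every $a_{m,\beta}$ in terms of the finitely many $a_{x_i\gamma,\beta'}$ with $\gamma,\beta'\in\Delta$. A finitely generated $\mathbb Z$-algebra is finitely presented, by Hilbert's basis theorem. This proves (a).

**Openness.** Let $I\in H(B)$, and let $u:B\Delta\to B[x]/I$ be the natural map. For a homomorphism $B\to C$, we have $IC[x]\in H_\Delta(C)$ exactly when $u\otimes_BC$ is bijective. Locally on $\operatorname{Spec}B$, the map $u$ is a square matrix. So the condition says that $\operatorname{Spec}C$ maps into the open set where $\det u$ does not vanish. Thus $H_\Delta$ is an open subfunctor of $H$.

**Points.** Let $K$ be a field over $k$ and let $I\in H(K)$. Each $L_m(I)$ is $0$ or $K$, so $I$ is $\Delta$-monic for exactly one set of monomials $\Delta$. This set is standard because $L_m(I)\subseteq L_{x_im}(I)$. It has size $d$ by the Lemma. Therefore
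$$H(K)=\coprod_\Delta G_\Delta(K).\tag{4}$$
In particular, the open subfunctors $H_\Delta\supseteq G_\Delta$ cover $H$.

The functor $H$ is a Zariski sheaf, since quasi-coherent ideals glue and local freeness is a local property. A Zariski sheaf covered by representable open subfunctors is a scheme; this is ordinary gluing [St, Tag 01JJ]. This proves (b). Applying (4) to the residue field of a point of $H$ proves (c). ∎

### Remarks

**1. Reduced Gröbner bases.** A reduced Gröbner basis of an ideal $I$, with standard set $\Delta$, is a family of polynomials $m-r_m\in I$ indexed by the corners $m$ of $\Delta$. One requires that $r_m\in B\Delta\cap B[x]_{\prec m}$ and that the corners generate the ideal of leading terms of $I$.

If such a family exists, its monomial multiples give $L_m(I)=B$ outside $\Delta$, and the last requirement gives $L_m(I)=0$ on $\Delta$. Conversely, if $I$ is $\Delta$-monic, then $r_m=N(m)$ gives such a family. It is unique because $I\cap B\Delta=0$. The ideal $I'\subseteq I$ that it generates is again $\Delta$-monic. By the Lemma, both ideals are complements of $B\Delta$, so $I'=I$.

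**2. The cover is minimal** if $k\ne0$. Over a residue field of $k$, the ideal spanned by the monomials outside $\Delta$ lies in $H_\Delta$ and in no other chart.

**3. Generality.** The proof of Theorem 1 uses the compatibility of $\prec$ with multiplication only to see that the sets in (4) are standard. Replace $k[x]$ by any free $k$-module with a well-ordered basis, and the $x_i$ by any family of linear operators. Replace ideals by invariant submodules, and standard sets by all $d$-element subsets of the basis. The same proof gives Theorem 1, apart from finite presentation. This includes Quot schemes of points on affine space and noncommutative Hilbert schemes.

## 3. Explicit finite equations

Fix a standard set $\Delta$ of size $d$. The set $\bar\Delta=\Delta\cup x_1\Delta\cup\dots\cup x_n\Delta$ is again standard. Let $\partial=\bar\Delta\setminus\Delta$ be the *border*.

Given vectors $t_b\in B\Delta$ for $b\in\partial$, put $t_\beta=\beta$ for $\beta\in\Delta$. Define endomorphisms $X_i$ of $B\Delta$ by $X_i\beta=t_{x_i\beta}$.

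Call $(\epsilon,i,j)$ a *triple* if $\epsilon\in\Delta$, $i\ne j$ and $x_ix_j\epsilon\notin\bar\Delta$. In that case $x_i\epsilon,x_j\epsilon\in\partial$. Following [L], call it an *edge triple* if $x_ix_j\epsilon$ is a corner of $\bar\Delta$. Consider the equations
$$X_it_b=t_{x_ib}\qquad\text{for all }b\text{ and }i\text{ with }b,\ x_ib\in\partial,\tag{A}$$
$$X_it_{x_j\epsilon}=X_jt_{x_i\epsilon}\qquad\text{for a triple }(\epsilon,i,j).\tag{B}$$
They have degree at most two in the coordinates of the $t_b$.

**Theorem 2.** *The assignment $N\mapsto(t_b)=(N(b))_{b\in\partial}$ identifies, naturally in $B$:*

*(a) $H_\Delta(B)$ with the families satisfying (A), and (B) for all triples;*

*(b) $G_\Delta(B)$ with the families satisfying $t_b\in B[x]_{\prec b}$ for all $b$, (A), and (B) for edge triples only.*

Part (a) is the known commutation criterion of Mourrain [M], in the form used in [KR]. Part (b) is the Gröbner version of [L, Theorem 3]. Its proof uses the idea of Buchberger's chain criterion [Bu].

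*Proof.* Suppose $N$ satisfies (1) and (2), and let $t_b=N(b)$. Then $N(x_if)=X_iN(f)$ for all $f$. This gives (A) and (B), and shows that the $t_b$ determine $N$. Condition (3) gives $t_b\in B[x]_{\prec b}$.

It remains to construct $N$ from the $t_b$. By (A) and the definition of $X_i$,
$$X_it_m=t_{x_im}\qquad\text{whenever }x_im\in\bar\Delta.\tag{5}$$
It suffices to extend $(t_m)_{m\in\bar\Delta}$ to all monomials so that $X_it_m=t_{x_im}$ always holds. Then $N(m)=t_m$ satisfies (1) and $N(x_if)=X_iN(f)$, so its kernel is an ideal.

(a) For $\epsilon\in\Delta$ and $i\neq j$ we have $X_iX_j\epsilon=X_jX_i\epsilon$. This follows from (5) if $x_ix_j\epsilon\in\bar\Delta$, and from (B) otherwise. So the $X_i$ commute, and we put $t_m=m(X_1,\dots,X_n)\,1$. By (5), this agrees with the given vectors on $\bar\Delta$.

(b) By induction along $\prec$, we construct $t_m\in B\Delta\cap B[x]_{\preceq m}$ such that $t_m=X_it_{m/x_i}$ for every $x_i\mid m$. For $m\in\bar\Delta$, the given vector works by (5).

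Let $m\notin\bar\Delta$. For each $x_i\mid m$, put $w_i=X_it_{m/x_i}$. This lies in $B[x]_{\preceq m}$, because $X_i\beta\in B[x]_{\preceq x_i\beta}$ for all $\beta\in\Delta$. We must show that the $w_i$ agree. For $i\ne j$, put $\epsilon=m/(x_ix_j)$. By induction,
$$w_i-w_j=(X_iX_j-X_jX_i)\,t_\epsilon .$$

*Case 1: $\epsilon\notin\Delta$.* Then $t_\epsilon$ is a combination of monomials $\gamma\in\Delta$ with $\gamma\prec\epsilon$. For each of them $x_ix_j\gamma\prec m$, so $X_iX_j\gamma=t_{x_ix_j\gamma}=X_jX_i\gamma$ by induction. Hence $w_i=w_j$.

*Case 2: $\epsilon\in\Delta$ and $m$ is a corner of $\bar\Delta$.* Then $w_i=w_j$ is equation (B) for an edge triple.

*Case 3: $\epsilon\in\Delta$ and $m$ is not a corner of $\bar\Delta$.* Choose $x_l\mid m$ with $m/x_l\notin\bar\Delta$. Since $m/x_i$ and $m/x_j$ lie in $\bar\Delta$, we have $l\ne i,j$. Neither $m/(x_lx_i)$ nor $m/(x_lx_j)$ lies in $\Delta$, since otherwise $m/x_l\in\bar\Delta$. Case 1 gives $w_i=w_l=w_j$.

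Let $t_m$ be the common value. The resulting map $N$ also satisfies (3). ∎

Theorem 3 of [L] asserts that edge triples suffice in (a) as well. This is false over every nonzero ring.

**Example.** Let $\Delta$ consist of the eight squarefree monomials in $x,y,z$. The border consists of the monomials with one exponent equal to 2 and the others at most 1. For $b\in\partial$, set
$$t_b=\begin{cases}xy&\text{if }\deg b=2,\\ xyz&\text{if }\deg b=3,\\ 1&\text{if }\deg b=4.\end{cases}$$
Every $X_i$ sends $xy$ to $xyz$, and $xyz$ to $1$. Hence (A) holds.

The corners of $\bar\Delta$ are $x^3,y^3,z^3,x^2y^2,x^2z^2,y^2z^2$. So every edge triple has $\deg\epsilon=2$, and both sides of (B) equal $1$. Thus all the equations of [L, Theorem 3] hold.

However, any ideal containing the polynomials $b-t_b$ also contains
$$y\,(x^2yz-1)-x\,(xy^2z-1)=x-y,$$
which is a nonzero element of $B\Delta$. So this family does not come from $H_\Delta(B)$.

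The argument in [L] regroups products in $B\Delta$ before the multiplication is known to be associative. For Gröbner strata, the induction in Case 1 justifies that step.
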